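# THE BIG BANG IN INHOMOGENEOUS BORN-INFELD COSMOLOGIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three-torus Gowdy universes with a Born-Infeld (BI) field normal to the symmetry orbits, and with gravitational waves of both polarizations and arbitrary amplitude. Apart from one explicit homogeneous family, all of them begin in a curvature singularity and admit no $C^2$ extension. The geometry has a Kasner limit at each point of the singularity where the Hawking mass eventually exceeds the BI self-energy. This covers every point if the inequality holds initially, and for generic data it covers an arc in the past of every event. At these points the oscillations expected with a Maxwell field are absent. We also give exact open BI universes that are inhomogeneous, globally hyperbolic and causally geodesically complete.

## 1. Introduction

The electrodynamics of Born and Infeld [1] gives a point charge a finite energy. García-Salcedo and Bretón [2] asked whether it can also prevent or modify the big bang. They proposed a family of metrics with two spacelike Killing vectors, conjectured that it is nonsingular, and suggested that a less restrictive geometry would admit an inhomogeneous BI field. Their metrics are in fact spatially homogeneous, as the sequel [3] recognizes. So are the other studies of the BI big bang known to us, such as [4]. For static black holes, finite self-energy is known to remove the inner horizon once the mass exceeds it [5].

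Much more is known about inhomogeneous universes in vacuum. Gowdy spacetimes exist globally in areal time [6], have an asymptotic velocity at each point of the singularity, and are generically inextendible [7]. This theory carries over to polarized Einstein-Maxwell models without flux through the orbits [8].

A flux couples the waves to the light cones and changes the problem. For a Maxwell flux there is numerical evidence of Mixmaster oscillations [9], and a proof in the homogeneous case [10]. In the related surface-symmetric Einstein-Maxwell-scalar system, Li [11] proves Kasner asymptotics for a class of data close to the singularity.

Here we answer the question of [2] for Gowdy universes with a BI flux, with no assumption of smallness, polarization, analyticity or closeness to the singularity. The BI field does not prevent the big bang in any inhomogeneous member of this class (Result 1). It does modify it: wherever a monotone "bare mass" becomes positive, the approach to the singularity is of Kasner type (Result 2). Generically such points lie in the past of every event (Result 3). To our knowledge these are the first theorems on the singularity of inhomogeneous Einstein-Born-Infeld (EBI) cosmologies.

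We then return to the metrics of [2]. As printed they have negative energy density, and with the sign corrected their non-diagonal cosmological regions are incomplete. A related family does have the properties sought in [2] (Result 4).

Section 2 sets up the equations. Section 3 treats global existence, early times, genericity and the linear limit, and then the exact solutions. Section 4 collects the conclusions.

## 2. Einstein-Born-Infeld Equations

We set $8\pi G=1$ and take the Lagrangian

$$b^2\Big[1-\sqrt{1+(\mathbf B^2-\mathbf E^2)/b^2-(\mathbf E\cdot\mathbf B)^2/b^4}\Big].$$

Suppose that all fields point along $e^1$ in an orthonormal coframe $e^0,\dots,e^3$. Put $Z=D+iB$ and $\Gamma=\sqrt{1+|Z|^2/b^2}$. The constitutive relations are $D=\Gamma E$ and $B=\Gamma H$, and

$$T_{\mu\nu}={\rm diag}(\rho,-\rho,p,p),\qquad \rho=b^2(\Gamma-1),\qquad p=b^2(1-\Gamma^{-1}). \tag{1}$$

Since $0\le p\le\rho$, the dominant and strong energy conditions hold. The scalar curvature is

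$${\rm Scal}=2(\rho-p)=2b^2(\Gamma-1)^2/\Gamma. \tag{2}$$

As in [12], the two electromagnetic equations combine into

$$d\omega=0,\qquad \omega=Z\,(e^2\wedge e^3-i\Gamma^{-1}e^0\wedge e^1). \tag{3}$$

We write the Gowdy line element on $T^3$ in areal time as

$$ds^2=\frac{r^3}{M}\Big(-d\tau^2+\frac{d\theta^2}{c^2}\Big)+r^2\big[e^P(dx+Q\,dy)^2+e^{-P}dy^2\big],\qquad r=e^{-\tau}. \tag{4}$$

The functions $P$, $Q$, $M>0$ and $c>0$ are smooth in $(\tau,\theta)$ and $2\pi$-periodic in $\theta$. **The time $\tau$ increases toward the past.** Up to normalization, $M=-r\,\nabla^Ar\nabla_Ar$ is the Hawking mass of the orbits, where $A,B$ range over $\tau,\theta$.

The BI field is invariant and points along $\theta$. Then (3) says that $r^2Z$ is constant. We call its modulus $q$ and fix $q>0$. Thus

$$r^2\rho=\sqrt{b^4r^4+b^2q^2}-b^2r^2\le bq,\qquad \mathcal E(r):=\int_0^r u^2\rho(u)\,du\le bq\,r. \tag{5}$$

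The function $\mathcal E$ is the BI self-energy inside radius $r$.

Regard $\Phi=(P,Q)$ as a map into the hyperbolic plane $dP^2+e^{2P}dQ^2$. Inner products and covariant derivatives of vectors along $\Phi$ refer to this metric. The Einstein equations reduce to $\nabla^A(r^2\Phi_{,A})=0$ and

$$\nabla_A\nabla_Br=\frac12\Big(\frac M{r^2}-r\rho\Big)g_{AB}-\frac r4\Big(\langle\Phi_{,A},\Phi_{,B}\rangle-\frac12g_{AB}\,g^{CD}\langle\Phi_{,C},\Phi_{,D}\rangle\Big).$$

The remaining equation, the trace along the orbits, follows from the Bianchi identity because $dr\ne0$. In the variables

$$U=\tfrac12\Phi_{,\tau},\qquad V=\tfrac12c\,\Phi_{,\theta},\qquad \sigma=r^3\rho/M,$$

the equations become

$$\nabla_\tau U=c\nabla_\theta V+\sigma U,\qquad \nabla_\tau V=c\nabla_\theta U+(\sigma-2)V, \tag{6}$$

$$(\ln c)_{,\tau}=\sigma-2,\qquad (\ln M)_{,\tau}=|U|^2+|V|^2-\sigma, \tag{7}$$

$$c\,(\ln M)_{,\theta}=2\langle U,V\rangle. \tag{8}$$

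The constraint (8) propagates, since $\mathcal C=(\ln M)_{,\theta}-2\langle U,V\rangle/c$ obeys $\mathcal C_{,\tau}=\sigma\mathcal C$.

By *data* we mean smooth periodic functions $(P,Q,P_{,\tau},Q_{,\tau},\ln c,\ln M)$ satisfying (8) on a slice $\tau=\tau_0$, with the $C^\infty$ topology. Equations (6), (7) and $\Phi_{,\tau}=2U$ form a quasilinear symmetric hyperbolic system. Hence data have a unique smooth local solution, which depends continuously on them, respects domains of dependence, and continues while the unknowns stay bounded in $C^1$ [13].

We shall use the characteristic form of the system. Let

$$L_\pm=\nabla_\tau\pm c\nabla_\theta,\qquad X_\pm=U\pm V,\qquad Y_\pm=c\nabla_\theta X_\pm.$$

Then

$$L_\mp X_\pm=(\sigma-1)X_\pm+X_\mp, \tag{9}$$

$$L_\mp Y_\pm=(2\sigma-3)Y_\pm+Y_\mp-2\sigma\langle U,V\rangle X_\pm+4\mathcal R(U,V)X_\pm, \tag{10}$$

where $\mathcal R$ is the curvature of the hyperbolic plane. Equation (10) follows by applying $c\nabla_\theta$ to (9) and using (7) and (8).

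The *bare mass* $m=M-\mathcal E(r)$ satisfies

$$L_\pm m=M|X_\pm|^2\ge0. \tag{11}$$

It therefore never decreases along a past-directed causal curve. It is the BI analogue of the renormalized mass of charged black hole interiors [14].

Finally, with $\lambda=\sqrt{M/r^3}$, the second fundamental form $k$ of the slices has eigenvalues

$$\tfrac12\lambda\,(|U|^2+|V|^2+\sigma-1),\qquad \lambda(1-|U|),\qquad \lambda(1+|U|). \tag{12}$$

## 3. The BI solutions and their initial singularity

If $U=V=0$ on one slice, then by (9) this holds everywhere and $m$ is constant. We call these solutions *planar*. After reparametrizing $\theta$ they read

$$ds^2=-\frac{dr^2}{\mu}+\mu\,d\theta^2+r^2ds^2_{\rm flat},\qquad \mu=\frac{m+\mathcal E(r)}r.$$

For $m\ge0$ they reach $r=0$. For $m<0$ the function $\mu$ has a simple zero, which is a smooth Cauchy horizon. We now show that every other solution exists for all $\tau$.

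First, a solution continues past the end of any bounded $\tau$-interval on which $\int\max_\theta\sigma\,d\tau<\infty$. Indeed, (9) and Gronwall's inequality bound $X_\pm$, and hence $\Phi$. Then (7) bounds $\ln c$ and $\ln M$, and so $\sigma$. Equation (8) bounds $(\ln M)_{,\theta}$, the $\theta$-derivative of (7) bounds $(\ln c)_{,\theta}$, and (10) bounds $Y_\pm$. This is the required $C^1$ bound.

Toward the future $\tau$ decreases, so $\sigma$ is a damping term in (9), and $X_\pm$ are bounded on bounded intervals. By (7), $\ln M$ is then bounded below, so $\sigma$ is bounded. The solution thus reaches $r=\infty$.

Toward the past we use energies of the kind introduced in [15]; the corresponding vacuum question is treated in [16]. Set

$$W=\oint\frac{|U|^2+|V|^2}{c}\,d\theta,\qquad \widehat W=W+\oint\frac\sigma c\,d\theta.$$

From (6), (7) and $(\ln r^3\rho)_{,\tau}=2/\Gamma-1$ we find

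$$W_{,\tau}=\oint\frac{(\sigma+2)|U|^2+(\sigma-2)|V|^2}{c}\,d\theta,\qquad
\widehat W_{,\tau}=\oint\frac{2|U|^2-2|V|^2+(1+2/\Gamma)\sigma}{c}\,d\theta. \tag{13}$$

Suppose that the solution ends at a finite $\tau_*$, so that $\int^{\tau_*}\max\sigma\,d\tau=\infty$. Since $\widehat W_{,\tau}\le3\widehat W$, the energy $W$ stays bounded. By (8), the oscillation of $\ln M$ on a slice is at most $W$. Hence $\max\sigma\le e^W\min\sigma$, and $\int^{\tau_*}\min\sigma\,d\tau=\infty$ as well. But (13) gives

$$W_{,\tau}\ge(\min\sigma-2)\,W.$$

So $W$ can be bounded only if it vanishes identically, and the solution is planar.

Consider now a solution defined for all $\tau$. Its slices are Cauchy surfaces. By (12),

$${\rm tr}\,k\ge\tfrac12\lambda(\sigma+3)\ge\sqrt{3\rho}.$$

Under the strong energy condition, no past-directed timelike curve from a Cauchy surface with ${\rm tr}\,k\ge k_0>0$ is longer than $3/k_0$ (Hawking's theorem [17]). Here the bound is $\sqrt{3/\rho}$.

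If there were a $C^2$ extension, some timelike geodesic would leave the spacetime in finite proper time. It cannot leave to the past, where the scalar (2) diverges. To the future we argue as in [18]. The Killing vectors $\partial_x,\partial_y$ are Jacobi fields along the geodesic, so they would stay bounded in a parallel frame. Yet the area $r^2$ that they span diverges. We have proved:

**Result 1.** *Every solution, except the planar ones with $m<0$, exists for $0<r<\infty$ and has no $C^2$ extension. Past-directed timelike curves starting at radius $r$ have length at most $\sqrt{3/\rho(r)}$. Along every past-inextendible causal curve, ${\rm Scal}\sim2bq/r^2\to\infty$.*

### 3.1. Behavior at early times

By (11), $m$ is nondecreasing in $\tau$ at fixed $\theta$. Define the open set

$$\mathcal K=\{\theta:\ m(\tau,\theta)>0\ \text{for some }\tau\}.$$

Fix $\theta_0\in\mathcal K$. On an interval around $\theta_0$ we have $M\ge m\ge\delta>0$ for all large $\tau$. By (5),

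$$\sigma\le\bar\sigma(\tau):=(bq/\delta)\,e^{-\tau} \tag{14}$$

there. By (7), $e^{2\tau}c$ converges uniformly on that interval to a positive continuous function. Call its value at $\theta_0$ by $2\ell$, and put $\xi=e^{2\tau}(\theta-\theta_0)/\ell$. In the coordinates $(\tau,\xi)$,

$$c\,\partial_\theta=\kappa\,\partial_\xi,\qquad L_\pm=\nabla_\tau+(2\xi\pm\kappa)\nabla_\xi,$$

where $\kappa=e^{2\tau}c/\ell\to2$ uniformly on $|\xi|\le2$.

For $0<\eta\le1$ let $S_\eta$ be the strip $|\xi|\le1+\eta$, restricted to times so large that (14) holds, $\bar\sigma\le\frac12$ and $\kappa<2+2\eta$. Characteristics followed toward smaller $\tau$ cannot leave $S_\eta$ through its sides. A causal curve with $\theta\to\theta_0$ satisfies $|\theta-\theta_0|\le\int_\tau^\infty c\,d\tau'=(1+o(1))\ell e^{-2\tau}$. So it eventually lies in every $S_\eta$.

*Amplitudes.* We begin with a light-cone estimate of the type used in [6, 7]. By (9), the functions $A_\pm=|X_\pm|^2$ obey

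$$L_\mp A_\pm=A_\mp-A_\pm-4|V|^2+2\sigma A_\pm. \tag{15}$$

Let $A(\tau)$ be the maximum of $A_+$ and $A_-$ over $|\xi|\le2$. Integrating along characteristics gives, for $\tau\ge\tau'$,

$$e^\tau A(\tau)\le e^{\tau'}A(\tau')+\int_{\tau'}^\tau(1+2\bar\sigma)\,e^uA(u)\,du.$$

Gronwall's inequality yields

$$A(\tau)\le A(\tau')\exp\int_{\tau'}^\tau2\bar\sigma\,du. \tag{16}$$

Thus $A\exp(-\int2\bar\sigma)$ is nonincreasing. Since $\bar\sigma$ is integrable, $A$ converges. We call its limit $v^2$, with $v\ge0$.

*Derivatives.* Let $Y_\eta(\tau)$ and $V_\eta(\tau)$ be the maxima of $|Y_\pm|$ and $|V|$ across $S_\eta$. The last two terms in (10) are bounded by $C|V|$, with $C$ independent of $\eta$. Integrating $e^{3\tau}|Y_\pm|$ along characteristics and using $1+2\bar\sigma\le2$, we obtain in the same way

$$Y_\eta(\tau)\le e^{-(\tau-\tau')}Y_\eta(\tau')+C\int_{\tau'}^\tau e^{-(\tau-u)}V_\eta(u)\,du. \tag{17}$$

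In particular $Y_\pm$ are bounded on $S_1$. Together with (9), this makes $A_\pm$ and $|V|$ uniformly Lipschitz in $(\tau,\xi)$.

*Convergence.* Take any sequence $T_j\to\infty$. By the Arzelà-Ascoli theorem, a subsequence of the time translates of $A_\pm$ and $|V|^2$ by $T_j$ converges locally uniformly on $\mathbb R\times[-2,2]$. Write the limits as $v^2-d_\pm$ and $d_0$. All three functions $d_\pm,d_0$ are nonnegative, and at every time one of $d_\pm$ vanishes somewhere. Passing to the limit in the integrated form of (15), we get

$$\frac{d}{d\tau}\big(e^\tau d_\pm\big)=e^\tau(d_\mp+4d_0)\ge0\qquad\text{along}\quad\frac{d\xi}{d\tau}=2(\xi\mp1). \tag{18}$$

Suppose that $d_+$ vanishes at $(T,\xi_T)$; the case of $d_-$ is symmetric. By (18), all three functions vanish for $\tau\le T$ on the $d_+$-characteristic through that point. At each point of this curve we apply (18) to $d_-$, along the other family. It follows that all three functions vanish in the region

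$$-1+(\xi_T+1)e^{2(\tau-T)}\le\xi\le1+(\xi_T-1)e^{2(\tau-T)},\qquad\tau\le T.$$

Letting $T\to\infty$, we conclude that they vanish on $|\xi|\le1$.

The sequence $T_j$ was arbitrary, so $V\to0$ and $A_\pm\to v^2$ uniformly on $|\xi|\le1$. The Lipschitz bounds and (17) now give

$$\limsup_{\tau\to\infty}\ \max_{|\xi|\le1+\eta}\big(|V|+|A_\pm-v^2|+|Y_\pm|\big)\le C\eta.$$

As $\eta$ is arbitrary, along every past-inextendible causal curve with $\theta\to\theta_0$ we have

$$\sigma\to0,\qquad V\to0,\qquad Y_\pm\to0,\qquad |U|\to v. \tag{19}$$

*Geometry.* By (12) and (19), the eigenvalues of $k/{\rm tr}\,k$ tend to

$$\frac{v^2-1}{v^2+3},\qquad\frac{2(1-v)}{v^2+3},\qquad\frac{2(1+v)}{v^2+3}. \tag{20}$$

Their sum and the sum of their squares equal one, so they are vacuum Kasner exponents.

The unit vector along $\theta$ is $e_1=\lambda c\,\partial_\theta$. By (8), $e_1\lambda=\lambda^2\langle U,V\rangle$ and $e_1\sigma=-2\lambda\sigma\langle U,V\rangle$. The orbits have principal curvatures $\pm\lambda|V|$ within a slice. Hence the curvature of the slices and the spatial covariant derivative of $k$ are both $O\big(\lambda^2(|V|+|Y_+|+|Y_-|)\big)=o(\lambda^2)$.

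The spacetime Ricci tensor is $O(\rho)=O(\lambda^2\sigma)=o(\lambda^2)$. By the Gauss-Codazzi equations, the Riemann tensor is therefore, up to $o(\lambda^2)$, the same quadratic expression in $k$ as in a Kasner spacetime. In particular,

$$\frac{R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}}{({\rm tr}\,k)^4}\longrightarrow\frac{64(1-v^2)^2}{(v^2+3)^3}. \tag{21}$$

If instead $\theta_0\notin\mathcal K$, then $M\le\mathcal E$ on the line $\theta=\theta_0$. There $\sigma\ge r^3\rho/\mathcal E\to1$, so (19) fails. The planar solution with $m=0$ shows that this case occurs.

Finally, suppose that $m\ge\delta>0$ on a whole slice $r=r_1$. To its past, $\sigma\le r^3\rho/(\delta+\mathcal E)=-[\ln(\delta+\mathcal E)]_{,\tau}$. The argument for (16), applied on the whole circle, gives

$$v(\theta_0)\le\Big(1+\frac{\mathcal E(r_1)}\delta\Big)\max_{r=r_1,\ \pm}|X_\pm|. \tag{22}$$

Also $c=O(e^{-2\tau})$ uniformly, so $\theta$ converges along every past-inextendible causal curve. We have proved:

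**Result 2.** *Consider a solution that reaches $r=0$. For each $\theta_0\in\mathcal K$ there is a number $v(\theta_0)\ge0$ such that the Kasner limits (19)–(21) hold along all past-inextendible causal curves with $\theta\to\theta_0$. For $\theta_0\notin\mathcal K$, (19) fails. If $M>\mathcal E$ on one slice, then every past-inextendible causal curve has a Kasner limit, and (22) holds.*

The condition $M>\mathcal E$ does not restrict the waves, because (8) is unchanged when $M$ is multiplied by a constant.

### 3.2. Generic behavior

We now make no assumption on the sign of $m$. Write $U_1=P_{,\tau}/2$ and $U_2=e^PQ_{,\tau}/2$. Since $\partial_Q$ is a Killing vector of the hyperbolic plane, (6) and (7) give the conservation law

$$J_{,\tau}=\big(r^2\langle V,\partial_Q\rangle\big)_{,\theta},\qquad J=\frac{r^2}c\langle U,\partial_Q\rangle=\frac Mr\,\Xi\,U_2,\qquad \Xi:=\frac{r^3e^P}{cM}. \tag{23}$$

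By (7),

$$(\ln\Xi)_{,\tau}=-(1-U_1)^2-U_2^2-|V|^2.$$

Hence $\int_{\tau_1}^\infty\Xi^2U_2^2\,d\tau\le\frac12\Xi(\tau_1,\theta)^2$ for every $\theta$. Where $m\le0$, the BI bound (5) gives $M/r\le bq$. Every non-planar solution therefore satisfies

$$\iint_{\{\tau\ge\tau_1,\ m\le0\}}J^2\,d\tau\,d\theta\le\frac{b^2q^2}2\oint\Xi(\tau_1,\theta)^2\,d\theta<\infty. \tag{24}$$

The data form a closed subset of a Fréchet space, and so a Baire space. The non-planar data are open, and they are dense because a constant may be added to $P_{,\tau}$ in planar data.

Fix a rational $\tau_1$ and a closed arc $I$ with distinct rational endpoints. Let $\Omega$ be the causal past of $\{\tau_1\}\times I$ in the $(\tau,\theta)$ cylinder. Let $\mathcal N$ be the set of non-planar data for which $m\le0$ throughout $\Omega$.

The set $\mathcal N$ is closed among non-planar data. Indeed, if $m>0$ somewhere in $\Omega$, then $m>0$ at a point joined to $\{\tau_1\}\times I$ by a timelike curve, and this persists for nearby data.

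To see that $\mathcal N$ has empty interior, take a solution from $\mathcal N$. At $\tau_1$, either $V$ vanishes on $I$ or it is nowhere zero on some subarc. In both cases there is a smooth unit vector field $e$ along $\Phi$, orthogonal to $V$, on an interior subarc. After shrinking the subarc and changing $(P,Q)$ by an isometry, we may assume $\langle e,\partial_Q\rangle>0$ on it.

Let $\zeta\ge0$ be a nonzero bump function supported there. Replace $U$ at $\tau_1$ by $U+\varepsilon\zeta e$, with $\varepsilon>0$ small, and keep $\Phi,c,M$. The constraint (8) still holds. The new solution is non-planar, and its data at $\tau_0$ tend to the old data as $\varepsilon\to0$.

For $\tau\ge\tau_1$, the complement of $\Omega$ is the domain of dependence of the complementary arc, on which nothing has changed. So the two solutions have the same $\Omega$ and agree outside it. Denote the new current by $\widetilde J$. By (23),

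$$\int_{\Omega\cap\{\tau={\rm const}\}}(\widetilde J-J)\,d\theta=\oint(\widetilde J-J)\,d\theta$$

is a positive constant. By the Cauchy-Schwarz inequality, $\widetilde J-J$ is not square integrable on $\Omega$. By (24), the new solution cannot belong to $\mathcal N$.

Thus each $\mathcal N$ is nowhere dense. There are countably many pairs $(\tau_1,I)$, and the past of any event contains some $\{\tau_1\}\times I$. Baire's theorem gives:

**Result 3.** *For a dense $G_\delta$ set of data, the past of every event contains an open region with $m>0$. It therefore reaches an arc of the singularity on which the Kasner limits (19)–(21) hold.*

### 3.3. Linear limit

As $b\to\infty$, $\rho\to q^2/(2r^4)$ and the self-energy diverges. Equations (6)–(8) keep their form, and they give

$$(\ln\sigma)_{,\tau}=1+\sigma-|U|^2-|V|^2.$$

If (19) held on a line $\theta=\theta_0$ with $v<1$, the right side would tend to $1-v^2>0$, contradicting $\sigma\to0$. A Maxwell flux thus forbids all limits with $v<1$. This is the magnetic bounce of [9, 11]. For any finite $b$, by contrast, (22) yields a nonempty open set of data with $v<1$ at every point.

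The proofs of Results 1 and 2 need $\Phi$ to be periodic only up to an isometry. They therefore also apply on the twisted torus bundles of [9, 10], where the Maxwell oscillations were found. With a BI field and positive initial bare mass, no observer in those universes sees infinitely many oscillations.

### 3.4. Relation to the García-Salcedo–Bretón universes

The line element of [2] is

$$ds^2=\varphi^{-2}\Big[\frac{dz^2}h-\frac{dt^2}s+h\,dy^2+s\,(dx+2lz\,dy)^2\Big], \tag{25}$$

with $s=s(t)$, $h_{,zz}=2\epsilon$ and $\varphi_{,tt}+l^2\varphi=0$. Its Hamiltonian constraint reads

$$\varphi\varphi_{,t}s_{,t}+s\,(l^2\varphi^2-3\varphi_{,t}^2)+\epsilon\varphi^2=-\rho. \tag{26}$$

The equation solved in [2] corresponds to $\rho=2b^2(\sqrt{1-\varphi^4}-1)$. This is negative, so by (1) no real BI field produces it. A real aligned field has $|Z|\propto\varphi^2$, which gives $\rho>0$ and $\rho=O(\varphi^4)$.

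With this correction and $l\ne0$, every region $s>0$ is null incomplete. A null geodesic with momentum $p_x=1$ has $|\dot t|\ge\varphi^2$. Completeness would thus require $s>0$ on a whole interval between consecutive zeros of $\varphi$. At its midpoint $\varphi_{,t}=0$, and (26) forces $\epsilon<0$. Near its ends, (26) integrates to

$$s=\varphi^3\varphi_{,t}\Big[{\rm const}-\int\frac{\rho+\epsilon\varphi^2}{\varphi^4\varphi_{,t}^2}\,dt\Big]\sim\frac{\epsilon\varphi^2}{\varphi_{,t}^2}<0,$$

which is a contradiction.

### 3.5. Singularity-free open universes

The radical $\sqrt{1-\varphi^4}$ becomes physical if $z$ in (25) is made the time and $t$ a radial coordinate. This is the double analytic continuation that produces the vacuum NUT bubbles of [19], applied to the type D solutions of [12]. We claim no new local geometry, only the global statement below, but we verify the equations directly.

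Choose constants $n$, $w_0>0$ and $0<q<b(w_0^2+n^2)$. Let

$$ds^2=R^2(-dt^2+\cosh^2t\,dy^2)+\frac{dw^2}f+f\,(d\chi+2n\sinh t\,dy)^2, \tag{27}$$

where $R^2=w^2+n^2$, $f=\Delta(w)/R^2$, $w\ge w_0$ and $t,y\in\mathbb R$. Take the coframe in the order displayed, so that the field $Z(w)$ points along $y$. Equation (3) becomes $(R^2Z/\Gamma)'=2inZ$. It is solved, consistently with $\Gamma^2=1+|Z|^2/b^2$, by

$$\Gamma=\Big(1-\frac{q^2}{b^2R^4}\Big)^{-1/2},\qquad Z=\frac{q\Gamma}{R^2}\exp\Big(2in\int\frac{\Gamma\,dw}{R^2}\Big). \tag{28}$$

The Einstein equations with source (1) reduce to

$$w\Delta'-\Delta=R^2+R^4p,\qquad \Delta''=2+2R^2(p-\rho).$$

By (28), $p'=-2w(p+\rho)/R^2$, so the second equation follows by differentiating the first. We take

$$\Delta(w)=w\int_{w_0}^w\frac{R(u)^2+R(u)^4p(u)}{u^2}\,du. \tag{29}$$

Then $f$ has a simple zero at $w_0$, is positive for $w>w_0$, and tends to $1$ at infinity. Give $\chi$ the period $4\pi/f'(w_0)$. The set $w=w_0$ is then a regular axis, and the metric and $\omega$ are smooth on $\mathbb R^4$.

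The frame components of the curvature depend only on $w$ and tend to zero at infinity. All polynomial invariants of the Riemann tensor are therefore bounded. The scalar (2) is strictly decreasing in $w$, and its level sets are timelike, so the spacetime is not spatially homogeneous even locally. The slices of constant $t$ have expansion $\tanh t/R$, so they contract and then expand.

Along a causal curve, $|dy/dt|\le1$ and $|dw/dt|\le R\sqrt f\le C(1+w)$. The curve thus stays in a compact set while $t$ is bounded. Since $dt$ is timelike, $t$ takes all real values on every inextendible causal curve, and its level sets are Cauchy surfaces.

Twice the geodesic Hamiltonian is

$$fp_w^2+\frac{p_\chi^2}f+\frac1{R^2}\Big[-p_t^2+\frac{(p_y-2np_\chi\sinh t)^2}{\cosh^2t}\Big].$$

The bracket, $p_y$ and $p_\chi$ are conserved, also on the axis by continuity. The second term of the bracket is bounded in $t$. Hence $p_t$ is bounded, and so is $\dot t=-p_t/R^2$. A causal geodesic therefore needs infinite affine parameter to reach $t=\pm\infty$. We have proved:

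**Result 4.** *Equations (27)–(29) define smooth, globally hyperbolic and causally geodesically complete EBI universes with an inhomogeneous BI field. Their curvature invariants are bounded, and they satisfy the dominant and strong energy conditions.*

These are BI counterparts of the singularity-free fluid and Maxwell cosmologies of [20]. Other regular EBI spacetimes are the static Melvin universe and the weak asymptotically flat solutions of [21].

## 4. Concluding Remarks

For closed Gowdy universes with a BI flux, strong cosmic censorship holds in a sharp form. The only extendible solutions are the planar ones with negative bare mass.

The BI nonlinearity changes the character of the big bang through the bound (5). Once the bare mass is positive, the total amplification of the waves by the field is finite, and the geometry settles to a Kasner state. The same bound forces the bare mass of a generic solution to become positive somewhere in the past of every event.

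Singularity-free inhomogeneous BI universes exist when space is open. The family (27) remains complete in the Maxwell limit, so its regularity comes from its global geometry and does not depend on the nonlinearity.

We have not determined the asymptotics at points outside $\mathcal K$, nor whether such points are absent altogether for generic data. Closed universes whose BI field has components along the orbits are also not covered.

## References

1. M. Born and L. Infeld, Proc. R. Soc. A **144** (1934) 425.
2. R. García-Salcedo and N. Bretón, *Born-Infeld cosmologies*, gr-qc/0004017.
3. R. García-Salcedo and N. Bretón, *Singularity-free Bianchi spaces with nonlinear electrodynamics*, gr-qc/0410142.
4. D. N. Vollick, hep-th/0102187; V. V. Dyadichev, D. V. Gal'tsov and P. Vargas Moniz, hep-th/0412334.
5. T. Hale, R. A. Hennigar and D. Kubizňák, arXiv:2506.20802; J. G. Russo and P. K. Townsend, arXiv:2601.07789.
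6. V. Moncrief, Ann. Phys. **132** (1981) 87.
7. H. Ringström, Commun. Pure Appl. Math. **59** (2006) 977; Ann. Math. **170** (2009) 1181.
8. E. Nungesser and A. D. Rendall, arXiv:0901.4000.
9. M. Weaver, J. Isenberg and B. K. Berger, Phys. Rev. Lett. **80** (1998) 2984.
10. M. Weaver, Class. Quantum Grav. **17** (2000) 421.
11. W. Li, arXiv:2408.12434.
12. A. García, H. Salazar and J. F. Plebański, Nuovo Cimento B **84** (1984) 65.
13. T. Kato, Arch. Rational Mech. Anal. **58** (1975) 181; A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables* (Springer, 1984), Ch. 2.
14. E. Poisson and W. Israel, Phys. Rev. D **41** (1990) 1796.
15. B. K. Berger, P. T. Chruściel, J. Isenberg and V. Moncrief, Ann. Phys. **260** (1997) 117.
16. J. Isenberg and M. Weaver, Class. Quantum Grav. **20** (2003) 3783; J. Smulevici, Anal. PDE **4** (2011) 191.
17. R. M. Wald, *General Relativity* (Chicago, 1984), Theorem 9.5.1.
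18. M. Dafermos and A. D. Rendall, Class. Quantum Grav. **22** (2005) L143.
19. A. M. Ghezelbash and R. B. Mann, *Nutty bubbles*, hep-th/0207123.
20. J. M. M. Senovilla, Phys. Rev. Lett. **64** (1990) 2219; S. S. Yazadjiev and V. A. Rizov, gr-qc/0207125.
21. G. W. Gibbons and C. A. R. Herdeiro, Class. Quantum Grav. **18** (2001) 1677; J. Speck, Anal. PDE **7** (2014) 771.
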